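\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short proof of the two radii discrepancy bound]{A short proof of the two radii discrepancy bound on two-point homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Brandolini, Gariboldi and Gigante. Let $\mathcal{M}$ be a compact two-point homogeneous space of diameter $\pi$ and dimension $d\not\equiv1\pmod 4$, and let $D_r(x)$ be the discrepancy of $N$ weighted points in the ball of center $x$ and radius $r$. Then, for each $0<r<\pi/2$,
\[
\int_{\mathcal{M}}\left(|D_r(x)|^2+|D_{2r}(x)|^2\right)d\mu(x)\geqslant cN^{-1-\frac1d}.
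\]
The proof compares the two balls with one small ball. It uses no inequality of Cassels--Montgomery type, it quotes no asymptotic formula for special functions, and it allows weights of either sign.
\end{abstract}
\subjclass[2020]{11K38, 43A85}
\keywords{Discrepancy, Two-point homogeneous spaces, Jacobi polynomials}
\maketitle

\section{Introduction}

Let $\mathcal{M}$ be a compact connected Riemannian manifold of dimension $d$, with geodesic distance $\rho$. One calls $\mathcal{M}$ two-point homogeneous when its isometries act transitively on the ordered pairs of points at any given distance. By Wang's classification \cite{Wang}, the possibilities are
\begin{itemize}
\item[(i)] the spheres $S^d$, for which we put $d_0=d$;
\item[(ii)] the projective spaces $P^n(\mathbb{R})$, $P^n(\mathbb{C})$, $P^n(\mathbb{H})$ with $n\geqslant2$, and the plane $P^2(\mathbb{O})$, for which we put $d_0=1,2,4,8$ respectively.
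\end{itemize}
We scale $\rho$ so that the diameter is $\pi$, and the Riemannian measure $\mu$ so that its total mass is $1$. The open ball of center $x$ and radius $r$ is denoted by $B_r(x)$. The discrepancy of points $x_1,\ldots,x_N\in\mathcal{M}$, carrying real weights $a_1,\ldots,a_N$ of sum $1$, is the function
\[
D_r(x)=\sum_{j=1}^Na_j\chi_{B_r(x)}(x_j)-\mu(B_r(x)).
\]

For equal weights, the mean square of $D_r(x)$ over centers and radii is at least $cN^{-1-1/d}$. This is due to Beck \cite{Beck} for spheres and to Skriganov \cite{Skriganov} for the other spaces. Montgomery \cite[Chapter 6]{Montgomery} discovered that, for discs in the two-dimensional torus, two radii can replace the average over all radii. Brandolini, Gariboldi and Gigante \cite[Theorem 1]{BGG} obtained the following analogue for positive weights. Our purpose is to prove it more simply, and positivity will not be needed.

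\begin{theorem}\label{Thm1}
Suppose that $d\not\equiv1\pmod4$ and $0<r<\pi/2$. There is $c>0$, depending only on $\mathcal{M}$ and $r$, such that any $N\geqslant1$ points with real weights of sum $1$ satisfy
\[
\int_{\mathcal{M}}|D_r(x)|^2d\mu(x)+\int_{\mathcal{M}}|D_{2r}(x)|^2d\mu(x)\geqslant cN^{-1-\frac1d}.
\]
\end{theorem}

The exponent cannot be improved, see \cite[Corollary 8.2]{BCCGT}.

The proof in \cite{BGG} expands $D_r$ in eigenfunctions and treats separately the two factors of each coefficient. The factor that depends on the points is handled by the Cassels--Montgomery inequality on manifolds, which is the main theorem of another paper \cite{CM}. The factor that depends on the ball is handled by approximating Jacobi polynomials with Bessel functions, and these with cosines. The later results for special single radii \cite{BMS,BGGM} bypass the Bessel functions by quoting formulas of Darboux type, but they still rest on estimates of Cassels--Montgomery type. The elementary proof of Beck's theorem by Bilyk and Brauchart \cite{BB} starts from Stolarsky's invariance principle, and so it relies on the average over all radii.

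We keep the expansion, but we determine the size of neither factor. Instead we show that, at every high frequency, the coefficients of the balls of radii $r$ and $2r$ dominate the coefficient of a ball of any radius $s$ (Lemma \ref{LemTwo}). We then take $s$ so small that the balls $B_s(x_j)$ cover only a small part of $\mathcal{M}$. At this scale the Cauchy--Schwarz inequality gives the required lower bound (Proposition \ref{PropSupport}). The comparison of coefficients comes from integrating a first order equation along a vertical half-line (Lemma \ref{LemPhase}). It is homogeneous, so normalizing constants and dimensions of eigenspaces play no role.

The ideas behind these steps have a history. Amplifying the trivial discrepancy of small sets by comparing Fourier transforms is Beck's method, see \cite{Beck,BC}. A comparison with small radii in the opposite direction is used for upper bounds in \cite[Section 4]{BGG}, following \cite{Skriganov}. The role of the radii $r$ and $2r$ is the same as in \cite{Montgomery,BGG}. Proposition \ref{PropSupport} is a standard uncertainty principle, proved by splitting frequencies as in Nash's inequality \cite{Nash}. Lemma \ref{LemPhase} is a form of classical estimates for Jacobi polynomials, and our proof of it is a variant of the Liouville--Green method \cite[Chapter 6]{Olver}, shortened by the fact that the zeros are real.

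The same tools also give the second lower bound of \cite{BGG}, again for weights of either sign, and without the asymptotic expansion of the zeros of Jacobi polynomials used there.

\begin{theorem}\label{Thm2}
Let $d\geqslant1$ and $\varepsilon>0$. For almost every $r\in(0,\pi)$ there is $c>0$ such that any $N\geqslant1$ points with real weights of sum $1$ satisfy
\[
\int_{\mathcal{M}}|D_r(x)|^2d\mu(x)\geqslant cN^{-1-\frac3d-\varepsilon}.
\]
\end{theorem}

Section 2 recalls the classical facts we need and computes the coefficients of a ball. Section 3 proves Theorem \ref{Thm1}. Section 4, which is not needed for the main result, proves Theorem \ref{Thm2}. The positive constants $c$ and $C$ may depend on $\mathcal{M}$, $r$ and $\varepsilon$, and on nothing else.

\section{Two-point homogeneous spaces}

The following three facts are all that we quote. For (a) and (b) see \cite[pp.~176--178]{Gangolli} or \cite{Helgason}, and for (c) see \cite[Theorem 3.3.1]{Szego}.
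\begin{itemize}
\item[(a)] Under $\mu$, the distance from a fixed point has the density
\[
A(t)=c\left(\sin\frac t2\right)^{d-1}\left(\cos\frac t2\right)^{d_0-1},\qquad0<t<\pi.
\]
Hence $A(t)\leqslant Ct^{d-1}$, and $V(t)=\mu(B_t(x))$ satisfies $ct^d\leqslant V(t)\leqslant Ct^d$.

\item[(b)] The space $L^2(\mathcal{M})$ is the orthogonal sum of the finite-dimensional eigenspaces $\mathcal{H}_m$, $m\geqslant0$, of $-\Delta$, where $\Delta$ is the Laplace--Beltrami operator. The eigenvalues are $\lambda_m=m\left(m+\frac{d+d_0-2}2\right)$, and $\mathcal{H}_0$ consists of the constants. The elements of $\mathcal{H}_m$ that depend only on the distance $t$ from a given point are the multiples of $\varphi_m(t)=P_m(\cos t)$, where $P_m$ is the Jacobi polynomial of degree $m$ and indices $\frac{d-2}2,\frac{d_0-2}2$, scaled so that $P_m(1)=1$. Moreover $(A\varphi_m')'=-\lambda_mA\varphi_m$.

\item[(c)] The polynomial $P_m$ has $m$ distinct zeros in $(-1,1)$.
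\end{itemize}

Let $\mathbb{P}_m$ be the orthogonal projection onto $\mathcal{H}_m$, and let $\{Y_m^\ell\}_\ell$ be a real orthonormal basis of $\mathcal{H}_m$. The coefficient of the ball of radius $t$ is
\[
\beta_m(t)=\int_0^t\varphi_m(\tau)A(\tau)\,d\tau .
\]
For $m\geqslant1$ and $0<t<\pi$ we also write
\[
u_m(t)=\frac{\beta_m(t)}{\sqrt{A(t)}},\qquad M=m+\frac{d+d_0-2}4,\qquad q(t)=\frac{d^2-1}{16\sin^2\frac t2}+\frac{d_0^2-1}{16\cos^2\frac t2}.
\]

\begin{lemma}\label{LemBall}
For $m\geqslant1$ there are real numbers $c_m\neq0$ and $\theta_1,\ldots,\theta_{m-1}$ such that
\begin{equation}\label{product}
u_m(t)=c_m\left(\sin\frac t2\right)^{\frac{d+1}2}\left(\cos\frac t2\right)^{\frac{d_0+1}2}\prod_{k=1}^{m-1}(\cos t-\cos\theta_k).
\end{equation}
Furthermore,
\begin{equation}\label{ode}
u_m''=(q-M^2)u_m.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the equation in (b) gives
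\begin{equation}\label{beta}
\lambda_m\beta_m=-A\varphi_m'=-A\,(\beta_m'/A)'.
\end{equation}
Thus $\lambda_mu_m(t)=\sqrt{A(t)}\,\sin t\,P_m'(\cos t)$, and \eqref{product} follows from (c) and Rolle's theorem. With $h=A^{-1/2}$ we have $\beta_m'/A=hu_m'-h'u_m$, so \eqref{beta} becomes $u_m''=(h''/h-\lambda_m)u_m$. Finally,
\[
\frac{h'}h=-\frac{d-1}4\cot\frac t2+\frac{d_0-1}4\tan\frac t2,\qquad\frac{h''}h=q-\frac{(d+d_0-2)^2}{16}=q+\lambda_m-M^2.\qedhere
\]
\end{proof}

\section{Proof of the main result}

It is convenient to work with the weighted counting function
\[
F_t=\sum_{j=1}^Na_j\chi_{B_t(x_j)}=D_t+V(t).
\]
The first lemma says that its projections depend on the radius only through $\beta_m$.

\begin{lemma}\label{LemProj}
For $m\geqslant1$ there is $G_m\in\mathcal{H}_m$, independent of $t$, such that
\[
\mathbb{P}_mD_t=\mathbb{P}_mF_t=\beta_m(t)G_m .
\]
\end{lemma}

\begin{proof}
Average $Y\in\mathcal{H}_m$ over the isometries that fix $x$. The result belongs to $\mathcal{H}_m$, depends only on the distance from $x$, and equals $Y(x)$ at $x$. By (b) it is $Y(x)\varphi_m(\rho(x,\cdot))$. Averaging preserves the integral over $B_t(x)$, so that $\int_{B_t(x)}Y\,d\mu=\beta_m(t)Y(x)$. We can therefore take $G_m=\sum_\ell\sum_ja_jY_m^\ell(x_j)\,Y_m^\ell$.
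\end{proof}

The next observation takes the place of the Cassels--Montgomery inequality.

\begin{proposition}\label{PropSupport}
For every integer $m_0\geqslant1$ there is $\eta\in(0,1)$ such that, whenever $F\in L^2(\mathcal{M})$ vanishes outside a set of measure at most $\eta$,
\[
\|F\|_1^2\leqslant\sum_{m\geqslant m_0}\|\mathbb{P}_mF\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $K=\sum_{m<m_0}\sum_\ell\|Y_m^\ell\|_\infty^2$ and $\eta=1/(K+1)$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
(K+1)\|F\|_1^2\leqslant\|F\|_2^2\leqslant K\|F\|_1^2+\sum_{m\geqslant m_0}\|\mathbb{P}_mF\|_2^2.\qedhere
\]
\end{proof}

We now describe the shape of $u_m$. Its amplitude, called $\kappa_m$ below, will never have to be computed. Put
\[
\omega=\frac{(d+1)\pi}4 .
\]

\begin{lemma}\label{LemPhase}
For $m\geqslant1$ there is a real $\kappa_m\neq0$ such that, for $0<t<\pi$,
\begin{equation}\label{phase}
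u_m(t)+\frac iMu_m'(t)=\kappa_m\,e^{-i(Mt-\omega)+E_m(t)},\qquad|E_m(t)|\leqslant\frac{2d\sqrt{q(t)}}M .
\end{equation}
Moreover,
\begin{equation}\label{sup}
|u_m(t)|\leqslant e^{2d}|\kappa_m| .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_m$ and $z=t+iy$. In the strip $0<t<\pi$ both $\sin\frac z2$ and $\cos\frac z2$ have positive real part. With principal powers, \eqref{product} extends $u$ holomorphically to the strip, and \eqref{ode} remains valid there. Set
\[
w(z)=e^{iMz}\left(u(z)+\frac iMu'(z)\right),\qquad\text{so that}\qquad w'(z)=\frac iM\,q(z)e^{iMz}u(z).
\]

Since $\cos z-\cos\theta=-2\sin\frac{z-\theta}2\sin\frac{z+\theta}2$, the function $u$ is a constant times a product of powers of $\sin\frac{z-\tau}2$, with $\tau=0,-\pi,\pm\theta_k$. The exponents are positive and add up to $2M$. Hence, for $y>0$, we have $u(z)\neq0$, and $H=iu'/(Mu)$ is a convex combination of the numbers
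\[
i\cot\frac{z-\tau}2=\frac{1+e^{i(z-\tau)}}{1-e^{i(z-\tau)}} .
\]
These have positive real part and tend to $1$ as $y\to+\infty$, so the same is true of $H$. In particular, for $y>0$,
\[
w=e^{iMz}u\,(1+H)\neq0,\qquad\left|\frac{w'}w\right|=\frac{|q|}{M|1+H|}\leqslant\frac{|q|}M .
\]

Fix $t$ and let $y\to+\infty$. Then $\sin\frac z2\sim\frac12e^{i(\pi-z)/2}$, $\cos\frac z2\sim\frac12e^{-iz/2}$ and $\cos z\sim\frac12e^{-iz}$. By \eqref{product} and $H\to1$, it follows that $w(z)\to\kappa_me^{i\omega}$, where $\kappa_m$ is a positive multiple of $c_m$ that does not depend on $t$. Integrating $w'/w$ along the vertical half-line above $t$ we get $w(t)=\kappa_me^{i\omega+E_m(t)}$, with
\[
M|E_m(t)|\leqslant\int_0^\infty|q(t+iy)|\,dy\leqslant\frac{\pi(d^2-1)}{16\sin\frac t2}+\frac{\pi(d_0^2-1)}{16\cos\frac t2}\leqslant\frac{\pi(d+d_0)}4\sqrt{q(t)}.
\]
Here we used $|\sin\frac z2|^2\geqslant\sin^2\frac t2+\frac{y^2}4$ and $|\cos\frac z2|^2\geqslant\cos^2\frac t2+\frac{y^2}4$. As $d_0\leqslant d$, this proves \eqref{phase}.

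Finally, $u$ tends to zero at $0$ and $\pi$, so $|u|$ attains its maximum over $(0,\pi)$ at some point $t_0$. There $uu''\leqslant0$, that is $q(t_0)\leqslant M^2$. Thus \eqref{phase} at $t_0$ gives \eqref{sup}.
\end{proof}

For Theorem \ref{Thm1} we need only \eqref{sup} and the real part of \eqref{phase} at two fixed points. Since $P_m'$ is again a Jacobi polynomial, a reader who prefers to quote estimates of this kind from \cite[Theorems 7.32.2 and 8.21.8]{Szego} may skip the proof above.

The hypothesis on the dimension enters in the next lemma.

\begin{lemma}\label{LemTwo}
Suppose that $d\not\equiv1\pmod4$ and $0<r<\pi/2$. There are $m_0\geqslant1$ and $C>0$ such that, for all $m\geqslant m_0$ and $0<s<\pi$,
\[
\beta_m(s)^2\leqslant Cs^{d-1}\left(\beta_m(r)^2+\beta_m(2r)^2\right).
\]
\end{lemma}

\begin{proof}
By \eqref{phase}, $u_m(t)/\kappa_m=\cos(Mt-\omega)+O(1/m)$ for $t=r$ and $t=2r$. The identity $2\cos(Mr)\cos(Mr-\omega)-\cos(2Mr-\omega)=\cos\omega$ then gives
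\[
2\cos(Mr)\,u_m(r)-u_m(2r)=\kappa_m\left(\cos\omega+O(1/m)\right).
\]
The condition $d\not\equiv1\pmod4$ says exactly that $\cos\omega\neq0$. So, for large $m$,
\[
\kappa_m^2\leqslant C\left(u_m(r)^2+u_m(2r)^2\right)\leqslant C\left(\beta_m(r)^2+\beta_m(2r)^2\right).
\]
On the other hand, $\beta_m(s)^2=A(s)u_m(s)^2\leqslant Cs^{d-1}\kappa_m^2$ by \eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take $m_0$ from Lemma \ref{LemTwo} and then $\eta$ from Proposition \ref{PropSupport}. Choose $s\in(0,\pi)$ with $V(s)=\eta/N$. The function $F_s$ has integral $V(s)$ and vanishes outside $\bigcup_jB_s(x_j)$, a set of measure at most $\eta$. By Proposition \ref{PropSupport} and Lemmas \ref{LemProj} and \ref{LemTwo},
\[
V(s)^2\leqslant\|F_s\|_1^2\leqslant\sum_{m\geqslant m_0}\beta_m(s)^2\|G_m\|_2^2\leqslant Cs^{d-1}\left(\|D_r\|_2^2+\|D_{2r}\|_2^2\right).
\]
Since $s^{d-1}\leqslant CV(s)^{1-\frac1d}$, we conclude that
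\[
\|D_r\|_2^2+\|D_{2r}\|_2^2\geqslant cV(s)^{1+\frac1d}=c\left(\frac\eta N\right)^{1+\frac1d}.\qedhere
\]
\end{proof}

\section{Balls of a single radius}

With one radius the comparison loses a power of $m$. We make up for this by smoothing the small ball.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\delta=\min(1,d\varepsilon/2)$. Given a compact interval $I\subset(0,\pi)$, put
\[
J_m=\{t\in I:|u_m(t)|<m^{-1-\delta}|\kappa_m|\}.
\]
For large $m$, \eqref{phase} shows that $|u_m'|\geqslant M|\kappa_m|/4$ on $J_m$. By \eqref{product}, $u_m'$ is a positive function times a nonzero polynomial in $\cos t$ of degree at most $m$. So $I$ splits into at most $m+1$ intervals on which $u_m$ is monotone, and each of them meets $J_m$ in an interval of length at most $8m^{-1-\delta}/M$. Thus $|J_m|\leqslant16m^{-1-\delta}$. By the Borel--Cantelli lemma, for almost every $r\in(0,\pi)$ there is $m_0\geqslant1$ such that
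\begin{equation}\label{single}
|\kappa_m|\leqslant m^{1+\delta}|u_m(r)|\qquad\text{for }m\geqslant m_0.
\end{equation}

Fix such an $r$. Take $\eta$ from Proposition \ref{PropSupport}, decreased if necessary so that $\eta\leqslant V(\pi/2)$, and choose $s\leqslant\pi/2$ with $V(s)=\eta/N$. Fix a smooth $\psi\geqslant0$ supported in $[1/2,1]$ with integral $1$, and set
\[
g(t)=\frac1s\psi\left(\frac ts\right),\qquad F=\int g(t)F_t\,dt .
\]
Then $F$ vanishes outside $\bigcup_jB_s(x_j)$ and its integral is at least $V(s/2)$. For $m\geqslant1$ we have $\mathbb{P}_mF=\gamma_mG_m$, where, by \eqref{beta} and two integrations by parts,
\[
\gamma_m=\int g\,\beta_m\,dt=-\frac1{\lambda_m}\int\left(\frac{(Ag)'}A\right)'\beta_m\,dt .
\]
On $[s/2,s]$ we have $|((Ag)'/A)'|\leqslant Cs^{-3}$ by (a), and $|\beta_m|\leqslant Cs^{\frac{d-1}2}|\kappa_m|$ by \eqref{sup}. Since $\lambda_m\geqslant m^2$ and $\min(1,(ms)^{-2})\leqslant(ms)^{-1-\delta}$, the two expressions for $\gamma_m$ and \eqref{single} give, for $m\geqslant m_0$,
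\[
|\gamma_m|\leqslant C(ms)^{-1-\delta}s^{\frac{d-1}2}|\kappa_m|\leqslant Cs^{\frac{d-3}2-\delta}|\beta_m(r)| .
\]
Proposition \ref{PropSupport} and Lemma \ref{LemProj} now yield $V(s/2)^2\leqslant Cs^{d-3-2\delta}\|D_r\|_2^2$. Hence
\[
\|D_r\|_2^2\geqslant cs^{d+3+2\delta}\geqslant cN^{-1-\frac3d-\varepsilon}.\qedhere
\]
\end{proof}

\end{document}
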